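\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{setup*}{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ob}{Ob}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\UC}{\mathfrak{C}}
\newcommand{\UD}{\mathfrak{D}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}

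\begin{document}

\title[Standard filtrations and abelian model structures]{Standard filtrations and abelian model structures over generalized linear Reedy categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di, Li and Liang proved that compatible (hereditary) Hovey triples over the local endomorphism algebras of a generalized $k$-linear Reedy category glue to a (hereditary) Hovey triple in its representation category. We give a short proof of this theorem under the same hypotheses. Weak factorization systems and Grothendieck bifibrations are not needed: the required approximations are obtained by enlarging a given representation with one pullback for each object. We also deduce their non-degeneracy criterion for product decompositions from a dimension count.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
In a Reedy category, such as the simplex category, each morphism is uniquely the composite of one part that lowers the degree and one that raises it. This allows diagrams to be built degree by degree, and leads to Kan's theorem that diagrams in a model category again form a model category; see \cite{Hir}. The theorem has been extended to categories with automorphisms by Berger and Moerdijk \cite{BM}, to enriched categories by Angeltveit \cite{Ang}, and to common generalizations by Shulman \cite{Shu}.

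In the additive setting the corresponding problem is to lift complete cotorsion pairs. It was studied for rooted quivers in \cite{HJ,Oda,DLLX}, and for linear Reedy categories over a field by Dalezios and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{DS}. Di, Li and Liang \cite{DLL} then solved it for generalized $k$-linear Reedy categories. Their proof classifies the extensions of a representation to the next degree, shows that restriction is a Grothendieck bifibration, glues weak factorization systems along it, and finally translates the result back into cotorsion pairs. As the conclusion concerns only objects and $\Ext^1$, it is natural to look for a proof in these terms. The purpose of this paper is to give one.

\subsection{Definitions and abelian model structures}
Fix a commutative ring $k$. Following \cite{DLL}, a \emph{generalized $k$-linear Reedy category} is a small skeletal $k$-linear category $\UC$ with an ordinal-valued function $d$ on $\Ob(\UC)$ and $k$-linear subcategories $\UC^+$, $\UC^-$ containing all objects, such that for all $x,y$:
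\begin{itemize}
\item[(R1)] $\UC^+(x,y)=0=\UC^-(y,x)$ unless $x=y$ or $d(x)<d(y)$;
\item[(R2)] $\UC^+(x,x)=\UC^-(x,x)$; we call this algebra $A_x$ (it is $A_x^0$ in \cite{DLL});
\item[(R3)] composition $\bigoplus_z \UC^+(z,y)\otimes_{A_z}\UC^-(x,z)\to\UC(x,y)$ is bijective.
\end{itemize}
We shall use the following condition, which says that $\UC^+$ is right projective and $\UC^-$ is left projective over $\UC^0=\bigoplus_xA_x$.
\begin{itemize}
\item[(P)] For all $x,y$, the right $A_x$-module $\UC^+(x,y)$ and the left $A_x$-module $\UC^-(y,x)$ are projective.
\end{itemize}

Let $\UC\Mod$ be the category of $k$-linear functors $\UC\to k\Mod$. Given $Y\in\UC\Mod$ and an object $x$, restrict to the full subcategory $\UD$ of objects of degree less than $d(x)$, and form the \emph{latching} and \emph{matching} modules
\[
L_xY=\UC(-,x)\otimes_{\UD}Y \quad\text{and}\quad M_xY=\Hom_{\UD}(\UC(x,-),Y).
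\]
The action of $\UC$ on $Y$ gives $A_x$-linear maps $L_xY\to Y(x)\to M_xY$. A family $\calS=\{\calS_x\}$ of classes $\calS_x\subseteq A_x\Mod$ determines three classes in $\UC\Mod$:
\begin{align*}
\Phi(\calS)&=\{Y\mid \text{each } L_xY\to Y(x) \text{ is monic with cokernel in } \calS_x\},\\
\Psi(\calS)&=\{Y\mid \text{each } Y(x)\to M_xY \text{ is epic with kernel in } \calS_x\},\\
\UC\Mod_{\calS}&=\{Y\mid \text{each } Y(x) \text{ lies in } \calS_x\}.
\end{align*}
The family is \emph{cocompatible} if $\UC^+(z,x)\otimes_{A_z}S\in\calS_x$ for all $x,z$ and all $S\in\calS_z$. It is \emph{compatible} if $\Hom_{A_z}(\UC^-(x,z),S)\in\calS_x$ for all such $x,z,S$. Our main goal is the following result, which is \cite[Theorem F]{DLL}.

\begin{intthm}\label{thmA}
Let $\UC$ be a generalized $k$-linear Reedy category satisfying {\rm(P)}, and for each object $x$ let $(\calQ_x,\calW_x,\calR_x)$ be a Hovey triple in $A_x\Mod$. Assume that $\{\calQ_x\cap\calW_x\}$ is cocompatible and $\{\calW_x\cap\calR_x\}$ is compatible. Then
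\[
(\Phi(\calQ),\ \UC\Mod_{\calW},\ \Psi(\calR))
\]
is a Hovey triple in $\UC\Mod$. It is hereditary if all the given triples are.
\end{intthm}

\begin{remark*}
The main task is to lift complete cotorsion pairs $(\calC_x,\calD_x)$. We do this in three steps, where $\Delta_x$ denotes the standard module at $x$.
\begin{enumerate}
\item The modules in $\Phi(\calC)$ are exactly those filtered, in increasing order of $x$, by modules $\Delta_x\otimes_{A_x}N_x$ with $N_x\in\calC_x$ (Proposition \ref{flag}).
\item One pullback enlarges any module, with quotient of this form, to a module satisfying the condition defining $\Psi(\calD)$ at $x$ (Lemma \ref{step}).
\item Later enlargements do not change the values at $x$ and below. So the union of the successive enlargements lies in $\Psi(\calD)$.
\end{enumerate}
We never extend a representation from a subcategory, and we have no choices to keep compatible at limit ordinals. Besides elementary homological algebra, only Eklof's lemma and its dual are quoted.

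The ingredients have the following origins. Steps (2) and (3) adapt Ringel's construction of approximations over quasi-hereditary algebras \cite{Rin}, with a Salce-type pullback \cite{Sal} in place of his universal extension. Step (1) is a form of the homological criterion for standard filtrations \cite{DR}; it uses the skeletal filtration of the Hom bimodule, as in Riehl and Verity \cite{RV}. The standard modules and the descriptions \eqref{Phi} and \eqref{Psi} come from \cite{DS,DLL}, and Section \ref{sec:model} condenses the argument of \cite[Section 10]{DLL}. Everything we need from these two papers is proved again below. For the related problem of gluing complete hereditary cotorsion pairs along one recollement, see Yang and Qin \cite{YQ}.
\end{remark*}

\subsection{Decomposition of module categories}
The same filtration gives a quick proof of the decomposition criterion \cite[Theorem D]{DLL}. Call $g\in\UC^+(x,y)$ \emph{non-degenerate} if there is an $h\in\UC^-(y,x)$ such that $hg$ is not a sum of morphisms factoring through objects of degree less than $d(x)$.

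\begin{intthm}\label{thmB}
Let $\UC$ be a Hom-finite generalized $k$-linear Reedy category over a field $k$. Assume that for all $x,y$ the left $A_x$-module $\UC^-(y,x)$ is free, $\dim_k\UC^+(x,y)=\dim_k\UC^-(y,x)$, and all nonzero elements of $\UC^+(x,y)$ are non-degenerate. Then $\UC\Mod\simeq\prod_xA_x\Mod$.
\end{intthm}

The projectivity of $\UC^+$ assumed in \cite{DLL} is not needed here. The proof imitates the semisimplicity criterion for cellular algebras \cite{GL}. A related criterion for linearized categories is given by Li \cite{Li}.

\subsection{Organization}
Section \ref{sec:prelim} fixes terminology, and Section \ref{sec:std} treats standard filtrations. Cotorsion pairs are lifted in Section \ref{sec:cot}, and Theorem \ref{thmA} is deduced in Section \ref{sec:model}. Section \ref{sec:dec}, which proves Theorem \ref{thmB}, depends only on Subsection \ref{sub:ideals}.

\section{Preliminaries on representations and cotorsion pairs}\label{sec:prelim}
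\noindent
This section collects our conventions and the one result quoted in the proof of Theorem \ref{thmA}.

We regard $\UC$ as a ring with enough idempotents, so that $1_y\UC1_x=\UC(x,y)$ and $Y(x)=1_xY$. The category $\UC\Mod$ has exact direct limits, enough injectives, and projective generators $\UC1_x$. Unadorned $\otimes$, $\Hom$, $\Tor$ and $\Ext$ are taken over $\UC$.

Let $\calC^\perp$ and ${}^\perp\calD$ denote orthogonal classes with respect to $\Ext^1$. A pair $(\calC,\calD)$ with $\calC^\perp=\calD$ and ${}^\perp\calD=\calC$ is a \emph{cotorsion pair}. It is \emph{complete} if every module $M$ fits into exact sequences
\[
0\to M\to D\to C\to0 \quad\text{and}\quad 0\to D'\to C'\to M\to0
\]
with $C,C'\in\calC$ and $D,D'\in\calD$. It is \emph{hereditary} if $\calC$ is closed under kernels of epimorphisms and $\calD$ under cokernels of monomorphisms.

A class $\calW$ is \emph{thick} if it is closed under summands and has the two-out-of-three property for short exact sequences. A \emph{(hereditary) Hovey triple} $(\calQ,\calW,\calR)$ consists of a thick class $\calW$ and (hereditary) complete cotorsion pairs $(\calQ\cap\calW,\calR)$ and $(\calQ,\calW\cap\calR)$. Hovey triples correspond to abelian model structures \cite{Ho}.

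A \emph{filtration} of $M$ is a chain of submodules $(M_\alpha)_{\alpha\leqslant\sigma}$ with $M_0=0$, $M_\sigma=M$, and unions at limit ordinals. Its \emph{factors} are the $M_{\alpha+1}/M_\alpha$. A \emph{cofiltration} of $M$ is an inverse system $(M_\alpha)_{\alpha\leqslant\sigma}$ with $M_0=0$, $M_\sigma=M$, inverse limits at limit ordinals, and epimorphisms $M_{\alpha+1}\to M_\alpha$. Its factors are the kernels of these epimorphisms.

\begin{lemma}[Eklof, Lukas]\label{eklof}
Let $M$ and $N$ be modules over a ring or over $\UC$.
\begin{enumerate}
\item[(a)] If $M$ has a filtration with factors in ${}^\perp N$, then $M\in{}^\perp N$.
\item[(b)] If $M$ has a cofiltration with factors in $N^\perp$, then $M\in N^\perp$.
\end{enumerate}
\end{lemma}

See \cite[Lemmas 6.2 and 6.37]{GT} for rings, and \cite[Lemma 4.5]{PR} for abelian categories.

\section{Standard modules and filtrations}\label{sec:std}
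\noindent
In this section we express the classes $\Phi(\calS)$ and $\Psi(\calS)$ through standard modules.

\begin{setup*}
Well-order $\Ob(\UC)$ so that $d(x)<d(y)$ implies $x<y$, and identify $\Ob(\UC)$ with an ordinal $\mu$. Thus $\UC^+(x,y)=0=\UC^-(y,x)$ whenever $y<x$.
\end{setup*}

\subsection{Ideals and standard modules}\label{sub:ideals}
For $\alpha\leqslant\mu$, let $J_\alpha$ be the two-sided ideal of $\UC$ generated by the $1_z$ with $z<\alpha$. These ideals are idempotent and form a filtration of the bimodule $\UC$.

\begin{lemma}\label{ideal}
Let $\UD$ be the full subcategory of objects $z<\alpha$. For all $x,y$, both of the natural maps
\[
\bigoplus_{z<\alpha}\UC^+(z,y)\otimes_{A_z}\UC^-(x,z)\longrightarrow \UC(-,y)\otimes_{\UD}\UC(x,-)\longrightarrow 1_yJ_\alpha1_x
\]
are bijective.
\end{lemma}

\begin{proof}
The composite is injective by (R3), and the second map is surjective by definition. So it is enough to see that the first map is surjective. By (R3), its target is spanned by tensors $f^+f^-\otimes g$ with $g\in\UC(x,w)$, $f^-\in\UC^-(w,v)$, $f^+\in\UC^+(v,y)$ and $v\leqslant w<\alpha$. Write $f^-g=\sum_ih_i^+h_i^-$ with $h_i^-\in\UC^-(x,z_i)$, $h_i^+\in\UC^+(z_i,v)$ and $z_i\leqslant v$. Since $f^-$ and the $h_i^+$ belong to $\UD$,
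\[
f^+f^-\otimes g=f^+\otimes f^-g=\sum_if^+h_i^+\otimes h_i^-,
\]
and this lies in the image.
\end{proof}

The left and right \emph{standard modules} are
\[
\Delta_x=\UC1_x/J_x1_x \quad\text{and}\quad \Delta^x=1_x\UC/1_xJ_x.
\]
They are a $(\UC,A_x)$-bimodule and an $(A_x,\UC)$-bimodule, respectively. By (R3) and Lemma \ref{ideal}, there are bimodule isomorphisms
\begin{equation}\label{cell}
\Delta_x(y)\cong\UC^+(x,y),\qquad \Delta^x(y)\cong\UC^-(y,x),\qquad \Delta_x\otimes_{A_x}\Delta^x\cong J_{x+1}/J_x.
\end{equation}
The last one is induced by multiplication, so it is an isomorphism of $\UC$-bimodules.

The objects of degree less than $d(x)$ form an ordinal $\alpha\leqslant x$. For $\alpha\leqslant z<x$ we have $\UC^+(z,x)=0=\UC^-(x,z)$ by (R1). Hence Lemma \ref{ideal} gives
\begin{equation}\label{same}
1_xJ_\alpha=1_xJ_x \quad\text{and}\quad J_\alpha1_x=J_x1_x.
\end{equation}

\subsection{Latching and matching modules}
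Define functors $\UC\Mod\to A_x\Mod$ by
\[
T_xY=\Delta^x\otimes Y \quad\text{and}\quad H_xY=\Hom(\Delta_x,Y).
\]
Note that $H_x$ is right adjoint to $\Delta_x\otimes_{A_x}-$. By \eqref{same}, the second bijection of Lemma \ref{ideal}, and the usual tensor and Hom identities,
\[
L_xY\cong1_xJ_x\otimes Y \quad\text{and}\quad M_xY\cong\Hom(J_x1_x,Y).
\]
Under these isomorphisms the maps $L_xY\to Y(x)\to M_xY$ are induced by the inclusion $J_x\subseteq\UC$. We therefore have exact sequences
\begin{gather}
0\to\Tor_1(\Delta^x,Y)\to L_xY\to Y(x)\to T_xY\to0,\label{lat}\\
0\to H_xY\to Y(x)\to M_xY\to\Ext^1(\Delta_x,Y)\to0.\label{mat}
\end{gather}
It follows that
\begin{align}
\Phi(\calS)&=\{Y\mid\Tor_1(\Delta^x,Y)=0\text{ and }T_xY\in\calS_x\text{ for all }x\},\label{Phi}\\
\Psi(\calS)&=\{Y\mid\Ext^1(\Delta_x,Y)=0\text{ and }H_xY\in\calS_x\text{ for all }x\}.\label{Psi}
\end{align}
If $Y$ vanishes at all objects $z<x$, then $L_xY=0=M_xY$, and so
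\begin{equation}\label{low}
T_xY\cong Y(x)\cong H_xY,\qquad \Tor_1(\Delta^x,Y)=0=\Ext^1(\Delta_x,Y).
\end{equation}
This applies to $Y=\Delta_y\otimes_{A_y}N$ for every $y\geqslant x$, since that module vanishes below $y$. Its value at $y$ is $N$.

\subsection{Standard filtrations}

\begin{definition}
A \emph{standard filtration} of $X\in\UC\Mod$ with \emph{layers} $N_x\in A_x\Mod$ is a filtration $(X_\alpha)_{\alpha\leqslant\mu}$ such that $X_{x+1}/X_x\cong\Delta_x\otimes_{A_x}N_x$ for all $x$.
\end{definition}

For example, by \eqref{cell}, $(J_\alpha1_y)_\alpha$ is a standard filtration of $\UC1_y$ with layers $\UC^-(y,x)$.

\begin{proposition}\label{flag}
Assume {\rm(P)}, and let $X\in\UC\Mod$.
\begin{enumerate}
\item[(a)] If $\Tor_1(\Delta^x,X)=0$ for all $x$, then $(J_\alpha\otimes X)_{\alpha\leqslant\mu}$ is a standard filtration of $X$ with layers $T_xX$.
\item[(b)] If $X$ has a standard filtration with layers $N_x$, then $\Tor_1(\Delta^x,X)=0$ and $T_xX\cong N_x$ for all $x$.
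\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{cell} and (P), the right module $J_{x+1}/J_x$ is a summand of a coproduct of copies of $\Delta^x$. Hence $\Tor_1(J_{x+1}/J_x,X)=0$, and
\[
0\to J_x\otimes X\to J_{x+1}\otimes X\to\Delta_x\otimes_{A_x}T_xX\to0
\]
is exact. The claim follows because $-\otimes X$ preserves direct limits and $J_\mu\otimes X=X$.

(b) First let $V=\Delta_z\otimes_{A_z}N$. We claim that $\Tor_1(\Delta^x,V)=0$, and that $T_xV$ is $N$ for $x=z$ and zero otherwise. For $x\leqslant z$ this is \eqref{low}. For $x>z$ we have $J_x1_z=\UC1_z$ and $J_xJ_z=J_z$, so
\[
J_x\otimes\Delta_z=J_x1_z/J_xJ_z1_z=\Delta_z.
\]
Thus $J_x\otimes V\to V$ is bijective, and the claim follows from \eqref{lat}.

Now use the long exact sequence at successor ordinals, and the fact that $\Tor$ preserves direct limits at limit ordinals. By induction on $\alpha$ we get $\Tor_1(\Delta^x,X_\alpha)=0$, with $T_xX_\alpha=0$ for $\alpha\leqslant x$ and $T_xX_\alpha\cong N_x$ for $\alpha>x$. Take $\alpha=\mu$.
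\end{proof}

\section{Lifting of complete cotorsion pairs}\label{sec:cot}
\noindent
The aim of this section is the following result of \cite[Section 9]{DLL}, which carries the weight of Theorem \ref{thmA}.

\begin{theorem}\label{cot}
Assume {\rm(P)}, and for each $x$ let $(\calC_x,\calD_x)$ be a complete cotorsion pair in $A_x\Mod$. Then $(\Phi(\calC),\Psi(\calD))$ is a complete cotorsion pair in $\UC\Mod$. It is hereditary if all the given pairs are.
\end{theorem}

We prepare the proof by treating one object at a time. Say that $Y$ is \emph{good at $x$} if $\Ext^1(\Delta_x,Y)=0$ and $H_xY\in\calD_x$. By \eqref{Psi}, $\Psi(\calD)$ consists of the modules that are good at every object.

\begin{lemma}\label{step}
In the situation of Theorem \ref{cot}, let $Y\in\UC\Mod$ and $x\in\Ob(\UC)$.
\begin{enumerate}
\item[(a)] If $Y$ is good at $x$, then $\Ext^1(\Delta_x\otimes_{A_x}N,Y)=0$ for all $N\in\calC_x$.
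\item[(b)] There is an exact sequence $0\to Y\to Y'\to\Delta_x\otimes_{A_x}N\to0$ with $N\in\calC_x$ and $Y'$ good at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to Y\to E\xrightarrow{p}Z\to0$ with $E$ injective.

(a) The sequence $0\to H_xY\to H_xE\to H_xZ\to0$ is exact and $H_xY\in\calD_x$. So every map $N\to H_xZ$ lifts to $H_xE$. By adjunction every map $\Delta_x\otimes_{A_x}N\to Z$ lifts to $E$, which is the assertion.

(b) Choose an exact sequence $0\to D\to N\xrightarrow{q}H_xZ\to0$ with $N\in\calC_x$ and $D\in\calD_x$. Put $V=\Delta_x\otimes_{A_x}N$, and let $Y'$ be the pullback of $p$ along the map $V\to Z$ adjoint to $q$. We obtain exact sequences
\[
0\to Y\to Y'\to V\to0 \quad\text{and}\quad 0\to Y'\to E\oplus V\to Z\to0.
\]
By \eqref{low}, the unit $N\to H_xV$ is bijective and $\Ext^1(\Delta_x,V)=0$. Applying $H_x$ to the second sequence therefore gives an exact sequence
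\[
0\to H_xY'\to H_xE\oplus N\xrightarrow{(H_xp,\,-q)}H_xZ\to\Ext^1(\Delta_x,Y')\to0.
\]
As $q$ is surjective, $\Ext^1(\Delta_x,Y')=0$, and projection to $H_xE$ yields an exact sequence
\[
0\to D\to H_xY'\to H_xE\to0.
\]
The left adjoint of $H_x$ is exact by (P), so $H_xE$ is injective and lies in $\calD_x$. Hence $H_xY'\in\calD_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cot}]
\emph{Step 1: Orthogonality.} By \eqref{Phi} and Proposition \ref{flag}, $\Phi(\calC)$ is the class of modules having a standard filtration with layers in the $\calC_x$. Lemmas \ref{step}(a) and \ref{eklof}(a) now give $\Ext^1(\Phi(\calC),\Psi(\calD))=0$.

\smallskip
\emph{Step 2: The first approximation.} Given $Y$, construct a chain $(Y_\alpha)_{\alpha\leqslant\mu}$ as follows. Start with $Y_0=Y$, obtain $Y_{x+1}$ from $Y_x$ by Lemma \ref{step}(b) at the object $x$, and take unions at limit ordinals. Then $(Y_\alpha/Y)_\alpha$ is a standard filtration with layers in the $\calC_x$, so $Y_\mu/Y\in\Phi(\calC)$.

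For each $x$, the module $U=Y_\mu/Y_{x+1}$ is filtered by modules $\Delta_z\otimes_{A_z}N_z$ with $z>x$, so it vanishes at all objects $\leqslant x$. By \eqref{low}, $H_xU=0=\Ext^1(\Delta_x,U)$. Since $Y_{x+1}$ is good at $x$, so is $Y_\mu$. We have thus found an exact sequence
\begin{equation}\label{env}
0\to Y\to Y_\mu\to X\to0 \quad\text{with } Y_\mu\in\Psi(\calD) \text{ and } X\in\Phi(\calC).
\end{equation}

\smallskip
\emph{Step 3: The second approximation.} This is Salce's argument \cite{Sal}. Given $M$, take an exact sequence $0\to Y\to P\to M\to0$ with $P$ a coproduct of modules $\UC1_y$. Each $T_x(\UC1_y)\cong\UC^-(y,x)$ is projective, so $P\in\Phi(\calC)$ by \eqref{Phi}. Choose \eqref{env} for $Y$, and let $X'$ be the pushout of $P\leftarrow Y\to Y_\mu$. It is an extension of $X$ by $P$, so $X'\in\Phi(\calC)$, again by \eqref{Phi}. It also fits into an exact sequence
\begin{equation}\label{cov}
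0\to Y_\mu\to X'\to M\to0.
\end{equation}

The sequence \eqref{env} splits when $Y\in\Phi(\calC)^\perp$, and \eqref{cov} splits when $M\in{}^\perp\Psi(\calD)$. Both $\Phi(\calC)$ and $\Psi(\calD)$ are closed under summands. Together with Step 1, this shows that they form a complete cotorsion pair.

\smallskip
\emph{Step 4: Heredity.} Suppose that the given pairs are hereditary. Let $0\to Y\to Y'\to Y''\to0$ be exact with $Y,Y'\in\Psi(\calD)$. The module $J_x1_x$ is filtered by the $\Delta_z\otimes_{A_z}\UC^-(x,z)$ with $z<x$, so Lemmas \ref{step}(a) and \ref{eklof}(a) give
\[
\Ext^2(\Delta_x,Y)\cong\Ext^1(J_x1_x,Y)=0.
\]
Hence $\Ext^1(\Delta_x,Y'')=0$. Moreover $H_xY''\cong H_xY'/H_xY\in\calD_x$, so $Y''\in\Psi(\calD)$.

Taking $Y'$ injective, we get $\Ext^2(\Phi(\calC),\Psi(\calD))=0$. Therefore $\Phi(\calC)={}^\perp\Psi(\calD)$ is closed under kernels of epimorphisms.
\end{proof}

\begin{remark}
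Theorem \ref{cot} holds with (P) weakened as follows: each $\UC^+(x,y)$ is flat as a right $A_x$-module, and each $\UC^-(y,x)$ lies in $\calC_x$. Indeed, flatness suffices in Lemma \ref{step}(b), and by Lazard's theorem also in Proposition \ref{flag}(a), while Steps 3 and 4 use only that $\UC^-(y,x)\in\calC_x$. The latter condition is necessary, because $\Phi(\calC)$ must contain $\UC1_y$.
\end{remark}

\section{Lifting of abelian model structures}\label{sec:model}
\noindent
In this section we prove Theorem \ref{thmA}. The compatibility assumptions enter through the next lemma.

\begin{lemma}\label{compat}
Assume {\rm(P)}, and for each $z$ let $(\calC_z,\calD_z)$ be a cotorsion pair in $A_z\Mod$. Let $Y\in\UC\Mod$ and $x\in\Ob(\UC)$.
\begin{enumerate}
\item[(a)] If $\calC$ is cocompatible, $\Tor_1(\Delta^z,Y)=0$ for all $z$, and $T_zY\in\calC_z$ for $z<x$, then $L_xY\in\calC_x$.
\item[(b)] If $\calD$ is compatible, $\Ext^1(\Delta_z,Y)=0$ for all $z$, and $H_zY\in\calD_z$ for $z<x$, then $M_xY\in\calD_x$.
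\end{enumerate}
\end{lemma}

\begin{proof}
(a) Evaluate the filtration of Proposition \ref{flag}(a) at $x$. This shows that $L_xY\cong1_xJ_x\otimes Y$ is filtered by the $A_x$-modules $\UC^+(z,x)\otimes_{A_z}T_zY$ with $z<x$. They lie in $\calC_x$, and Lemma \ref{eklof}(a) applies.

(b) The $(\UC,A_x)$-bimodule $J_x1_x$ has the filtration $(J_\alpha1_x)_{\alpha\leqslant x}$, with factors $\Delta_z\otimes_{A_z}\UC^-(x,z)$ for $z<x$. By (P), each factor is a summand of a coproduct of copies of $\Delta_z$ as a $\UC$-module, and so belongs to ${}^\perp Y$. Applying $\Hom(-,Y)$ thus gives a cofiltration of the $A_x$-module $M_xY$ with factors $\Hom_{A_z}(\UC^-(x,z),H_zY)$. They lie in $\calD_x$, and Lemma \ref{eklof}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Theorem \ref{cot}, the pairs
\[
(\Phi(\calQ\cap\calW),\Psi(\calR)) \quad\text{and}\quad (\Phi(\calQ),\Psi(\calW\cap\calR))
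\]
are complete cotorsion pairs, hereditary if the given triples are. The class $\UC\Mod_\calW$ is thick because exactness is tested objectwise. It remains to prove
\[
\Phi(\calQ\cap\calW)=\Phi(\calQ)\cap\UC\Mod_\calW \quad\text{and}\quad \Psi(\calW\cap\calR)=\UC\Mod_\calW\cap\Psi(\calR).
\]

Let $Y\in\Phi(\calQ)$, and let $x$ be an object such that $T_zY\in\calW_z$ for all $z<x$. Lemma \ref{compat}(a), applied to the pairs $(\calQ_z\cap\calW_z,\calR_z)$, gives $L_xY\in\calW_x$. From the exact sequence $0\to L_xY\to Y(x)\to T_xY\to0$ and thickness we get
\[
Y(x)\in\calW_x\iff T_xY\in\calW_x.
\]
So if $T_xY\in\calW_x$ for all $x$, then $Y\in\UC\Mod_\calW$. Conversely, if $Y\in\UC\Mod_\calW$, there is no least $x$ with $T_xY\notin\calW_x$. This proves the first equality.

For the second, let $Y\in\Psi(\calR)$, and let $x$ be such that $H_zY\in\calW_z$ for all $z<x$. Lemma \ref{compat}(b), applied to the pairs $(\calQ_z,\calW_z\cap\calR_z)$, gives $M_xY\in\calW_x$. The exact sequence $0\to H_xY\to Y(x)\to M_xY\to0$ shows that $Y(x)\in\calW_x$ if and only if $H_xY\in\calW_x$, and we conclude as before.
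\end{proof}

\section{Decomposition of module categories}\label{sec:dec}
\noindent
In this section we prove Theorem \ref{thmB}. We use Freyd's Morita theorem \cite[Section 3]{Mit}: if $\mathcal P$ is a small full subcategory of finitely generated projective objects that generate a Grothendieck category $\mathcal A$, then $\mathcal A$ is equivalent to the category of additive functors from $\mathcal P^{\mathrm{op}}$ to abelian groups.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\mathcal A=\prod_xA_x\Mod$, and put $P_u=(\Delta^x(u))_x\in\mathcal A$ for $u\in\Ob(\UC)$. Precomposition makes $u\mapsto P_u$ a contravariant $k$-linear functor. Let $r_x(u)$ be the rank of the free module $\Delta^x(u)\cong\UC^-(u,x)$, taken to be $0$ if this module vanishes. By (R3) and the hypothesis on dimensions,
\[
\dim_k\UC(u,v)=\sum_xr_x(u)\,r_x(v)\dim_kA_x.
\]
Taking $v=u$ shows that almost all $r_x(u)$ vanish. Hence $P_u$ is a finitely generated projective object, and the sum above equals $\dim_k\Hom_{\mathcal A}(P_v,P_u)$. The $P_u$ generate $\mathcal A$, as the $x$-component of $P_x$ is $A_x$. By Freyd's theorem it now suffices to show that the functor is faithful, for then it is also full.

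Let $0\neq f\in\UC(u,v)$, and let $x$ be the largest object at which $f$ has a nonzero component in (R3). Choose a basis $h_1,\dots,h_r$ of $\UC^-(u,x)$ over $A_x$. By Lemma \ref{ideal}, $f\equiv\sum_ig_ih_i$ modulo $J_x$, where $g_i\in\UC^+(x,v)$ and, say, $g_1\neq0$. Non-degeneracy and \eqref{same} provide $h\in\UC^-(v,x)$ with $hg_1\notin J_x$. Let $a_i\in A_x$ be the class of $hg_i$ modulo $J_x$. Then $a_1\neq0$, so $hf=\sum_ia_ih_i$ is nonzero in $\Delta^x(u)$. Thus $f$ induces a nonzero map $P_v\to P_u$.
\end{proof}

\end{document}
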